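\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\gm}{\gamma}
\newcommand{\Av}{\operatorname{Av}_\theta}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{{\bf 1}}

\title[Two-sided relaxation for the Boltzmann equation]{Two-sided exponential relaxation for measure solutions of the Boltzmann equation under Grad's cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

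\begin{document}

\begin{abstract}
We study measure solutions of finite mass and energy of the spatially homogeneous Boltzmann equation for hard potentials, in any dimension $N\ge2$ and for any integrable angular kernel. We show that the distance to the Maxwellian is at most a constant times the initial distance times $(1+t)^pe^{-\lambda t}$. Here $\lambda$ is the spectral gap, and the constant depends only on the kernel and the conserved quantities. One has $p=0$ when $\lambda$ is below the minimum of the collision frequency, as for hard spheres. An example shows that the polynomial factor cannot be dropped in general. We also prove the lower bound conjectured by Lu and Mouhot: no solution other than the Maxwellian relaxes faster than exponentially.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A spatially homogeneous gas is expected to approach its Maxwellian at the speed set by the linearized collision operator. For hard potentials and measure-valued data this question was studied by Lu and Mouhot \cite{LM1,LM2}. They gave an exponential upper bound in dimension $N\ge3$, for angular kernels bounded above and away from zero, and they conjectured an exponential lower bound. Here we treat both bounds in every dimension and under Grad's cutoff alone.

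\subsection{The equation and its measure solutions}
For $v,v_*\in\R^N$ and $\sigma\in\mathbb S^{N-1}$ put $u=v-v_*$, $\cos\theta=\sigma\cdot u/|u|$, and
\[
v',v_*'=\frac{v+v_*}2\pm\frac{|u|}2\sigma,\qquad
\bar\Delta\psi=\psi(v')+\psi(v_*')-\psi(v)-\psi(v_*).
\]
Throughout the paper we assume
\begin{equation}\label{H}
N\ge2,\quad 0<\gm\le2,\quad B=|u|^\gm b(\cos\theta),\quad b\ge0\text{ even},\quad\int b\dd\sigma=1 .
\end{equation}
Any nonzero integrable angular kernel is reduced to this case by symmetrization and a change of time unit.

For a Borel measure $g$ and a weight $w$ write $\|g\|_{[w]}=\int w\dd|g|$. Let $\cB_k$ be the space with norm $\|g\|_k=\|g\|_{[\la v\ra^k]}$, where $\la v\ra^2=1+|v|^2$. Functions are identified with the corresponding measures. For an angular kernel $\beta$ define
\[
\la Q^+_\beta(F,G),\psi\ra=\iiint|u|^\gm\beta(\cos\theta)\psi(v')\dd\sigma\dd F(v)\dd G(v_*),\qquad
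\nu_F(v)=\int|u|^\gm\dd F(v_*).
\]
If $\beta$ is even, $Q_\beta^+$ is symmetric. We put $Q^+=Q_b^+$ and $Q(F,G)=Q^+(F,G)-\frac12(\nu_GF+\nu_FG)$, so that $\la Q(F,G),\psi\ra=\frac12\iiint B\,\bar\Delta\psi\dd\sigma\dd F\dd G$. The Boltzmann equation is
\begin{equation}\label{BE}
\partial_tF_t=Q(F_t,F_t).
\end{equation}

Let $\cP$ be the set of probability measures with $\int v\dd F=0$ and $\int|v|^2\dd F=N$, and let $M=(2\pi)^{-N/2}e^{-|v|^2/2}$. A \emph{solution} is a curve in $\cP$ which is continuous in $\cB_2$, is $C^1$ in $\cB_0$, and satisfies \eqref{BE}. We always write $h_t=F_t-M$. Data with any mass $\rho>0$, mean velocity, and temperature $T>0$ are brought into $\cP$ by scaling \cite[Proposition 1.4]{LM2}; all rates are then multiplied by $\rho T^{\gm/2}$.

\subsection{Results taken from the literature}
\begin{theorem}\label{known}
Assume \eqref{H}.
\begin{itemize}
\item[(a)] {\rm\cite{LM1}} Each $F_0\in\cP$ generates a unique solution, and $F_0\mapsto F_t$ is continuous in $\cB_2$. For all $k$ and $t_0>0$, $\sup_{t\ge t_0}\|F_t\|_k$ is bounded uniformly in $F_0$.
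\item[(b)] {\rm\cite[Lemma 3.3]{LM2}} There is $a>0$ such that $\nu_{F_t}\ge a\la v\ra^\gm$ for all solutions and all $t\ge1$.
\item[(c)] {\rm\cite[Theorem 1.7]{LM2}} If $F_0\ne M$, then $F_t\neq M$ for all $t$.
\item[(d)] {\rm\cite[Theorem 2]{ACGM}} If $\int e^{|v|^2/4}\dd F_0\le C_0$, then $\sup_{t\ge0}\|F_t\|_k\le C(k,C_0)$.
\item[(e)] {\rm\cite{BD,Lu}} If $\beta$ is bounded, $Q^+_\beta$ is bounded from $L^2(\la v\ra^{2N+2\gm})\times L^2(\la v\ra^{2N+2\gm})$ to $H^{(N-1)/2}$.
\end{itemize}
\end{theorem}
Part (d) is proved for functions, and passes to measures through the Mehler approximation of \cite{LM1}. By (a) and interpolation, solutions are $C^1$ in every $\cB_k$ for $t>0$. We also use the bound, from \cite{LM1},
\begin{equation}\label{Qk}
\|Q(f,g)\|_k\le C_k\big(\|f\|_{k+\gm}\|g\|_0+\|f\|_0\|g\|_{k+\gm}\big).
\end{equation}

\subsection{Linearized operator and spectral gap}
Put $L=2Q(M,\cdot)$, so that $\partial_th=Lh+Q(h,h)$. The transpose of $L$ is $\cL=-\nu+K$, where $\nu=\nu_M$, $K=K_b^+-K^-$ and
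\[
K^+_\beta\psi(v)=2\iint|u|^\gm\beta\,\psi(v')M(v_*)\dd\sigma\dd v_*,\qquad
K^-\psi(v)=\int|u|^\gm\psi(v_*)M(v_*)\dd v_* .
\]
We write $K^*$ for the transpose of $K$, acting on measures. The function $\nu$ is smooth, radial and comparable to $\la v\ra^\gm$. Its minimum is $\nu_0=\nu(0)$. On $L^2(M)$, $-\cL$ is the self-adjoint operator with form
\[
\cE(\psi)=\frac14\iiint B\,|\bar\Delta\psi|^2MM_*\dd\sigma\dd v_*\dd v .
\]
The \emph{spectral gap} $\lambda$ is the infimum of $\cE(\psi)$ over unit vectors orthogonal to the collision invariants $1,v_i,|v|^2$. One has $0<\lambda\le\nu_0$ (Proposition \ref{spec}).

\subsection{Main results}
The first result is the upper bound.

\begin{theorem}[Upper bound]\label{upper}
Assume \eqref{H}. Let
\begin{itemize}
\item $p=0$ if $\lambda<\nu_0$;
\item $p=1$ if $\lambda=\nu_0$ and either $N\le3$ or $b$ is bounded;
\item $p$ be any number larger than $N/4$ in the remaining case.
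\end{itemize}
There is $C=C(N,\gm,b,p)$ such that, for every $F_0\in\cP$,
\begin{equation}\label{main}
\forall\,t\ge0,\qquad\|F_t-M\|_2\le C\,\|F_0-M\|_2\,(1+t)^pe^{-\lambda t}.
\end{equation}
For $t\ge1$ the left side may be replaced by $\|F_t-M\|_k$, for any $k$, with $C$ depending also on $k$. The rate is optimal for every kernel: there is $F_0\in\cP$ with $\liminf_{t\to\infty}e^{\lambda t}\|F_t-M\|_0>0$.
\end{theorem}

\begin{remarks}\label{rem}
(1) One has $\lambda<\nu_0$ whenever $\gm\le1$ and $b$ is a nondecreasing function of $|\cos\theta|$, in particular for hard spheres. See Proposition \ref{spec}.

(2) In \cite[Theorem 1.5]{LM2} it is assumed that $N\ge3$, $\gm\le N-2$ and $0<\inf b\le\sup b<\infty$, and the prefactor is $\|F_0-M\|_2^{1/2}$. All these assumptions are removed here. The power $1$ in \eqref{main} is optimal, as $t=0$ shows. Our constant $C$ comes from a compactness argument and is not explicit.

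(3) Since $C$ does not depend on $F_0$, the Maxwellian is the only eternal solution in $\cP$, for every kernel \eqref{H}.
\end{remarks}

The second result is the lower bound conjectured in \cite[Remarks 1.8]{LM2}.

\begin{theorem}[Lower bound]\label{lower}
Assume \eqref{H}. For each $F_0\in\cP\setminus\{M\}$ there are $c,\Lambda\in(0,\infty)$ such that
\[
\forall\,t\ge0,\qquad\|F_t-M\|_0\ge c\,e^{-\Lambda t}.
\]
\end{theorem}

The bound in \cite{LM2} is of order $\exp(-Ct^{2/(2-\gm)})$ for $\gm<2$, and doubly exponential for $\gm=2$. Our constants depend on $F_0$; we do not show that they can be chosen in terms of $\|F_0-M\|_0$ alone.

One would like to have $p=0$ in \eqref{main} for all kernels. This is false, and for the class of bounded kernels $p=1$ cannot be lowered.

\begin{theorem}[Loss at the threshold]\label{example}
Let $N=5$, $\gm=2$ and $b=b_s:=|\mathbb S^4|^{-1}(1-s+\frac54s\sin^2\theta)$. There is $s\in(0,1)$ for which $\lambda=\nu_0=5$ and the following holds. For small $\ep>0$, the solution with initial datum
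\[
F_0=\ep\delta_0+\Big(1-\frac72\ep+\frac\ep2|v|^2\Big)M\in\cP
\]
satisfies $c\,te^{-\lambda t}\le\|F_t-M\|_0\le C\,te^{-\lambda t}$ for all large $t$, with $c>0$.
\end{theorem}

This kernel meets the hypotheses of \cite[Theorem 1.5]{LM2}, so that theorem does not hold in the full range in which it is stated. Its proof relies on \cite{Mo}, where the constants depend on $\nu_0-\lambda$, and where $\lambda<\nu_0$ is asserted for all cutoff hard potentials by analogy with hard spheres \cite{KW}. Under the hypotheses of \cite[Theorem 1.2]{Mo}, which include $\gm\le1$ and convexity of $b$, the strict inequality does hold, by Remarks \ref{rem}(1). The facts quoted in Theorem \ref{known} are unaffected.

\subsection{Previous results and references}
Arkeryd \cite{Ar} first proved exponential convergence in $L^1$, by combining compactness with linearization. Abrahamsson \cite{Ab} removed the entropy assumption from the convergence theory for hard spheres, using the iterated gain term. Mouhot \cite{Mo} reached the rate $\lambda$ for bounded kernels, and \cite{LM2} dealt with measures. Alonso, Gamba and Taskovi\'c \cite{AGT} proved exponential convergence for $N\ge2$ and integrable $b$, assuming $\inf b>0$ and finite initial entropy. Theorem \ref{upper} needs neither assumption. For kernels without cutoff, which are not considered here, see \cite{Tr}.

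\subsection{Strategy and plan of the paper}
Section \ref{s2} collects estimates on the collision operator. In Section \ref{s3} we show that the limit points of solutions form a compact set of bounded functions, on which the $H$-theorem applies. We use there two successive collisions, as in \cite{Ab,LM2}, and a splitting of $b$, as in \cite{AGT}. Section \ref{s4} proves Theorem \ref{upper} by the factorization method of \cite{Mo,GMM}.

Section \ref{s5} proves Theorem \ref{lower}. We apply the Dirichlet quotient method of \cite{AN,BT} in a negative Sobolev space, which contains measures and on which the truncated linearized operator is almost symmetric. This shows that the decay is either at most exponential or as fast as $\exp(-ct^{1+\gm/4})$. Analyticity in time excludes the second case. Section \ref{s6} proves Theorem \ref{example} by reducing $\cL$ to Jacobi matrices.

\section{Estimates of the collision operator}\label{s2}

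Let $\Av$ denote the mean over the vectors $\sigma$ that make the angle $\theta$ with $u$. Since $|v'-v_*|=|u|\cos\frac\theta2$ and $|v'-v|=|u|\sin\frac\theta2$, rotation invariance gives, for $g\ge0$,
\begin{equation}\label{cv}
\int\Av g(v')\dd v=\cos^{-N}\tfrac\theta2\int g,\qquad
\int\Av g(v')\dd v_*=\sin^{-N}\tfrac\theta2\int g .
\end{equation}
For $0\le\delta<1$ set
\[
b^\delta=b\one_{\sin\theta\ge\delta},\qquad \ep_\delta=\int(b-b^\delta)\dd\sigma,\qquad I_\delta=1+\int b^\delta\sin^{-N/2}\theta\dd\sigma .
\]

\begin{lemma}\label{basic}
{\rm(i)} One has $\|Q^+_\beta(g,G)\|_0\le\|\beta\|_{L^1}\|g\|_\gm\|G\|_\gm$. If $0\le g\le Z$ and $G\ge0$, then
\[
Q^+_\beta(g,G)\le Z\|G\|_\gm\la v\ra^\gm\int\beta\cos^{-N-\gm}\tfrac\theta2\dd\sigma .
\]
{\rm(ii)} For $|v|\le R$, $\ |K^+_{b^\delta}\psi(v)|+|K^-\psi(v)|\le C_RI_\delta\|\psi\|_{L^2(M)}$.
\end{lemma}

\begin{proof}
Part (i) follows from $|x-y|\le\la x\ra\la y\ra$ and the first formula in \eqref{cv}. For (ii), note that $M(v')\ge cM(v)M(v_*)$. By Cauchy--Schwarz and the second formula in \eqref{cv},
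\[
\int M_*|u|^\gm\Av|\psi(v')|\dd v_*\le C_R\Big(\int\Av(|\psi|^2M)(v')\dd v_*\Big)^{1/2}=C_R\sin^{-N/2}\tfrac\theta2\,\|\psi\|_{L^2(M)} .
\]
Integrate against $b^\delta$. The bound for $K^-$ is immediate.
\end{proof}

We use the weights $w_{k,R}(v)=\la v\ra^k\exp(\frac13\min\{|v|,R\}^2)$, where $k,R\ge0$. We write $|K|=K_b^++K^-$.

\begin{lemma}\label{weights}
Let $w=w_{k,R}$. The constants below are independent of $R$.

{\rm(i)} $\|Q(f,g)\|_{[w]}\le C(\|f\|_{[\nu w]}\|g\|_{[w]}+\|f\|_{[w]}\|g\|_{[\nu w]})$.

{\rm(ii)} Given $\ep>0$, for every large enough $k$ there are $R_0$ and $C$ such that $|K|w\le\ep\nu w$ for $|v|\ge R_0$ and $|K|w\le C$ for $|v|\le R_0$.
\end{lemma}

\begin{proof}
Conservation of energy gives $w(v')\le w(v)w(v_*)$. Together with $|u|^\gm\le C(\nu(v)+\nu(v_*))$, this proves (i) and the second bound in (ii).

Next, $|v'|\le|v|\cos\frac\theta2+2|v_*|$. Hence, for fixed $v_*$ and $\theta\in(0,\pi)$, the upper limit of $w(v')/w(v)$ as $|v|\to\infty$ is at most $\cos^k\frac\theta2$, uniformly in $R$ and in the direction of $\sigma$. This ratio is at most $\la v_*\ra^ke^{|v_*|^2/3}$. Also $|u|^\gm/\nu(v)$ tends to $1$ and is at most $C\la v_*\ra^\gm$, and $K^-w\le C\nu$. By dominated convergence, for $k>0$,
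\[
\limsup_{|v|\to\infty}\ \sup_R\frac{|K|w}{\nu w}\le2\int b\cos^k\tfrac\theta2\dd\sigma .
\]
The right side tends to $0$ as $k\to\infty$.
\end{proof}

If $\partial_rg=-\zeta\nu g+f$ with $\zeta\in\mathbb C$, Duhamel's formula gives
\begin{equation}\label{kato}
\frac{\rm d}{{\rm d}r}\|g\|_{[w]}\le-\Rea\zeta\,\|g\|_{[\nu w]}+\|f\|_{[w]} .
\end{equation}
So for large $k$, $w=w_{k,R}$ and almost every $t>0$, every solution satisfies
\begin{equation}\label{dh}
\frac{\rm d}{{\rm d}t}\|h\|_{[w]}\le-\tfrac34\|h\|_{[\nu w]}+C\|h\|_0+\|Q(h,h)\|_{[w]} .
\end{equation}

\begin{lemma}\label{ergodic}
If $G(v',v_*')=G(v,v_*)$ for almost every $(v,v_*,\sigma)$ with $b(\cos\theta)>0$, then the same identity holds for almost every $(v,v_*,\sigma)$.
\end{lemma}

\begin{proof}
Fix $v+v_*$ and $|u|$. As a function of $u/|u|$, $\arctan G$ is invariant under spherical convolution with $b$. On harmonics of degree $j\ge1$ this convolution has eigenvalue $\int bP_j(\cos\theta)\dd\sigma<1$. Here and below $P_j$ is the Gegenbauer polynomial with $P_j(1)=1$. Hence $G$ is constant on the sphere.
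\end{proof}

By the classical solution of these functional equations \cite[Chapter 3]{CIP}, $\cE$ therefore vanishes only on collision invariants. Likewise, $M$ is the only density in $\cP$ with zero entropy dissipation.

\begin{proposition}\label{spec}
{\rm(i)} One has $0<\lambda\le\nu_0$. If $\lambda<\nu_0$, then $\lambda$ is an eigenvalue of $-\cL$.

{\rm(ii)} If $\lambda=\nu_0$, then $\ep_\delta\le C\delta^2$.

{\rm(iii)} With $A_2=\int b\sin^2\theta\dd\sigma$,
\[
\frac\lambda{\nu_0}\le2^{\gm/2-1}A_2\,\frac{(N+\gm)(N+2+\gm)}{N(N+2)} .
\]
In particular $\lambda<\nu_0$ if $\gm\le1$ and $b$ is nondecreasing in $|\cos\theta|$.
\end{proposition}

\begin{proof}
(i) We check that $\nu^{-1/2}K\nu^{-1/2}$ is compact on $L^2(M)$; compare \cite{LS}. Let $\chi=\one_{|v|\le R_0}$. By Lemma \ref{basic}(ii), $\chi(K^+_{b^\delta}-K^-)$ is Hilbert--Schmidt for $\delta>0$. By Cauchy--Schwarz, $\nu^{-1/2}K^+_{b-b^\delta}\nu^{-1/2}$ has norm at most $2\ep_\delta$. So $\nu^{-1/2}\chi K\nu^{-1/2}$ and its adjoint are compact. By Schur's test with the weight of Lemma \ref{weights}(ii), $\nu^{-1/2}(1-\chi)K(1-\chi)\nu^{-1/2}$ has arbitrarily small norm for large $R_0$.

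It follows that $\cE$ is closed on $L^2(\nu M)$, and that the essential spectrum of $-\cL$ is $[\nu_0,\infty)$. The null space was identified above.

(ii) Let $\psi=\one_{|v|\le r}$ with $r\le1$. Both $(K^-\psi,\psi)$ and the squared norm of the projection of $\psi$ on the invariants are $O(r^{2N})$. Also $\nu-\nu_0=O(r^2)$ on the support of $\psi$. So $\lambda=\nu_0$ forces $(K_b^+\psi,\psi)\le Cr^{N+2}$. If $|v|\le r/2$, $|u|\le2$ and $\theta\le r/2$, then $|v'|\le r$. Hence $(K_b^+\psi,\psi)\ge cr^N\int_{\theta\le r/2}b\dd\sigma$. Since $b$ is even, (ii) follows.

(iii) Take $\psi=|v|^4$. With $V=(v+v_*)/2$ one has $\bar\Delta\psi=2|u|^2(V\cdot\sigma)^2-2(V\cdot u)^2$. Under $MM_*$, the vectors $V$ and $u$ are independent Gaussians of variances $\frac12$ and $2$. Thus
\[
\cE(\psi)=A_2\iint|u|^{4+\gm}MM_*=2^{2+\gm/2}A_2(N+\gm)(N+2+\gm)\nu_0 .
\]
The component of $\psi$ orthogonal to the invariants has squared norm $8N(N+2)$, and the inequality follows. For monotone $b$, Chebyshev's inequality gives $A_2\le(N-1)/N$. If also $\gm\le1$, the bound is less than $2^{-1/2}\frac{N+3}{N+2}<1$.
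\end{proof}

\section{Uniform convergence to equilibrium}\label{s3}

\begin{proposition}\label{attract}
For every $k$, $\ \sup_{F_0\in\cP}\|F_t-M\|_k\to0$ as $t\to\infty$.
\end{proposition}

In this section all constants are independent of $F_0$. For $1\le t_0\le t$,
\begin{equation}\label{duh}
F_t=E_{t_0}^tF_{t_0}+\int_{t_0}^tE_s^t\,Q^+(F_s,F_s)\dd s,\qquad E_s^t=\exp\Big(-\int_s^t\nu_{F_\tau}\dd\tau\Big)\le e^{-a(t-s)} .
\end{equation}
Let $b_{(n)}=\min\{b,n\}$ and $e_n=\|b-b_{(n)}\|_{L^1}$, so that $e_n\to0$.

\begin{lemma}\label{ui}
For every $\ep>0$ there are $T$ and $Z$ such that, for $t\ge T$, the function $f_t=F_t\wedge(Z\one_{|v|\le Z})$ satisfies $\|F_t-f_t\|_\gm\le\ep$.
\end{lemma}

\begin{proof}
We first consider slabs. Let $e$ be a unit vector, $I\subset\R$ a Borel set, and $\alpha=\min\{\gm,\frac12\}$. A uniformly distributed point on a sphere of diameter $|u|$ lies in $\{v\cdot e\in I\}$ with probability at most $C\min\{1,(|I|/|u|)^{1/2}\}\le C(|I|/|u|)^\alpha$. So $Q^+(F_s,F_s)$ gives this set a mass at most $C(n|I|^\alpha+e_n)$, for every $n$. By \eqref{duh},
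\begin{equation}\label{slab}
F_t\{v\cdot e\in I\}\le e^{-a(t-1)}+\omega(|I|),\qquad\omega(r):=C\inf_n(nr^\alpha+e_n).
\end{equation}
The function $\omega$ is concave and nondecreasing, and $\omega(0+)=0$.

Now let $A\subset\R^N$ be a Borel set. Write $v'=v_*+(u\cdot e)e$ with $e\in\mathbb S^{N-1}$; then ${\rm d}\sigma=C|e\cdot u/|u||^{N-2}\dd e\le C\dd e$. For fixed $v_*$ put $A_e=\{r\in\R:v_*+re\in A\}$. Polar coordinates give $\int|A_e|^N\dd e\le C|A|$. The condition $v'\in A$ means $v\cdot e\in A_e+v_*\cdot e$. By Cauchy--Schwarz, the fourth moment bound, \eqref{slab} and Jensen's inequality,
\[
Q^+(F_s,F_s)(A)\le Ce_n+Cn\big(e^{-a(s-1)}+\omega(C|A|^{1/N})\big)^{1/2}.
\]
Insert this in \eqref{duh}, and choose first $n$ large, then $t$ large and $|A|$ small. We find that $F_t(A)$ is uniformly small.

The positive part of $F_t-Z\dd v$ is carried by a set of Lebesgue measure at most $1/Z$. The lemma now follows from the moment bounds.
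\end{proof}

\begin{lemma}\label{compact}
If $F^j$ are solutions and $t_j\to\infty$, then a subsequence of $F^j_{t_j}$ converges in every $\cB_k$ to an absolutely continuous measure.
\end{lemma}

\begin{proof}
Fix $T'>0$. By \eqref{duh} and Lemmas \ref{basic}(i) and \ref{ui}, there are $n$ and $Z$ such that, for all large $t$,
\[
\Big\|F_t-\int_{t-T'}^tE_s^t\,Q^+_{b_{(n)}}(f_s,f_s)\dd s\Big\|_0\le2e^{-aT'} .
\]
The functions $Q^+_{b_{(n)}}(f_s,f_s)$ are supported in a fixed ball, and are bounded in $H^{(N-1)/2}$ by Theorem \ref{known}(e). The functions $E_s^t$ are equicontinuous on that ball. So the integrands lie in a fixed compact subset of $L^1$. By Mazur's theorem, so do the integrals. Since $T'$ is arbitrary, we obtain compactness in $\cB_0$, with limits in $L^1$. The moment bounds give compactness in $\cB_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{attract}]
Let $\Omega$ be the set of all the limits in Lemma \ref{compact}. It is compact in every $\cB_k$, and $\nu_f\ge a\la v\ra^\gm$ for $f\in\Omega$. By Theorem \ref{known}(a), the flow at time $t$ maps $\Omega$ into $\Omega$. It is onto, as one sees by extracting a limit from $F^j_{t_j-t}$. We must show that $\Omega=\{M\}$.

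\emph{Step 1: $\Omega$ is bounded in $L^\infty$.} Let $f\in\Omega$, $r=(f-Z_0)^+$ and $\beta=2(b-b^\delta)\one_{\theta<\pi/2}$. By symmetry,
\[
Q^+(f,f)=Q^+_{b^\delta}(f\wedge Z_0,f)+Q^+_{b^\delta}(f,r)+Q^+_\beta(f,f).
\]
In the last two terms, split the first argument as $f\wedge Z+(f-Z)^+$. Lemma \ref{basic}(i) gives a function $\pi\ge0$ such that
\begin{gather*}
Q^+(f,f)\le\big(C_\delta Z_0+(C\ep_\delta+C_\delta\|r\|_\gm)Z\big)\la v\ra^\gm+\pi,\\
\|\pi\|_0\le(C\ep_\delta+\|r\|_\gm)\|(f-Z)^+\|_\gm .
\end{gather*}
By compactness, $\|r\|_\gm\to0$ uniformly on $\Omega$ as $Z_0\to\infty$. Choose $\delta$ small, then $Z_0$ large, then $Z$ large, so that
\[
Q^+(f,f)\le aZ\la v\ra^\gm+\pi,\qquad\|\pi\|_0\le\tfrac a2\|(f-Z)^+\|_\gm .
\]
Along an orbit in $\Omega$ we then have
\[
\frac{\rm d}{{\rm d}t}\|(f-Z)^+\|_0\le\int_{f>Z}\big(\pi-a\la v\ra^\gm(f-Z)\big)\le-\frac a2\|(f-Z)^+\|_0 .
\]
Every point of $\Omega$ has an arbitrarily long past in $\Omega$. Therefore $f\le Z$ on $\Omega$.

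\emph{Step 2: the $H$-theorem.} By Step 1 and the moment bounds, $H(f)=\int f\log f$ is continuous on $\Omega$. Let $D\ge0$ be the entropy dissipation. For an orbit $f_t$ in $\Omega$ and small $\ep>0$, put $g_t=f_t+\ep M$. Then $|\log g|\le C\la v\ra^2\log\frac1\ep$ and $\partial_tg=Q(g,g)-2\ep Q(f,M)$. Hence $\frac{\rm d}{{\rm d}t}H(g)=-D(g)+O(\ep\log\frac1\ep)$. By Fatou's lemma,
\[
H(f_1)+\int_0^1D(f_t)\dd t\le H(f_0).
\]
Choose the orbit so that $f_1$ maximizes $H$ on $\Omega$. Then $D(f_t)=0$ for almost every $t\in(0,1)$, and so $f_1=M$. Since $M$ is the unique minimizer of $H$ on $\cP$, we get $\Omega=\{M\}$.
\end{proof}

\section{Upper bound of the convergence rate}\label{s4}

Put $\vartheta(t)=(1+t)^pe^{-\lambda t}$. Let $\cH=\{M\psi:\psi\in L^2(M)\}$, with the norm of $\psi$; this space embeds in every $\cB_k$. Let $\Pi g$ be obtained from $g$ by subtracting $M$ times the collision invariant that has the same mass, momentum and energy as $g$. Then $\Pi h=h$ and $\Pi Q=Q$.

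\begin{lemma}\label{semi}
Let $0<\phi<\pi/2$ and $\Sigma_\phi=\{z\ne0:|\arg z|<\phi\}$. For all large $k$, the operator $L$ with domain $\cB_{k+\gm}$ generates a semigroup $S$ on $\cB_k$ which is holomorphic in $\Sigma_\phi$. If $g=\Pi g$, then
\begin{gather}
\|S(t)g\|_k\le C\vartheta(t)\|g\|_k\qquad(t\ge0),\label{S1}\\
\sup_{r>0}\|S(r\zeta)g\|_k+\int_0^\infty\|S(r\zeta)g\|_{k+\gm}\dd r\le C\|g\|_k\qquad(\zeta\in\Sigma_\phi,\ |\zeta|=1).\label{S2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\eta=\cos\phi$ and $w=\la v\ra^k$. By Lemma \ref{weights}, for large $k$ there is $R_0$ such that $|K|w\le\frac\eta2\nu w$ and $\nu\ge2\nu_0$ for $|v|\ge R_0$. In particular $\|K^*g\|_k\le\frac\eta2\|\nu g\|_k+C\|g\|_0$. For $|\arg z|\le\frac\pi2+\phi$ we have $|z+\nu|\ge\eta\max\{|z|,\nu\}$. A Neumann series therefore gives $\|(z-L)^{-1}\|\le C/|z|$ for all large $z$ in this sector, and $L$ generates $S$.

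For $\psi$ in the domain of $\cL$ one has $L(M\psi)=M\cL\psi$. So $S(z)(M\psi)=Me^{z\cL}\psi$, and $S(z)\Pi$ has norm at most $e^{-\lambda\Rea z}$ on $\cH$.

Split $K=K_1+K_2$ with $K_1=\one_{|v|\le R_0}(K^+_{b^\delta}-K^-)$ and $\delta>0$. Lemma \ref{basic}(ii) and duality give $\|K_1^*g\|_\cH\le CI_\delta\|g\|_0$. Let $S_2$ be the semigroup generated by $-\nu+K_2^*$. On $|v|\le R_0$ we have $K_2=K^+_{b-b^\delta}$ and $K_2w\le C\ep_\delta w$. On $|v|>R_0$ we have $(\Rea\zeta-\frac\eta2)\nu\ge\nu_0\Rea\zeta$. So \eqref{kato} gives
\[
\|S_2(r\zeta)\|_{\cB_k\to\cB_k}\le e^{-\omega r},\qquad\omega=\nu_0\Rea\zeta-C\ep_\delta .
\]
Duhamel's formula reads $S(z)g=\Pi S_2(z)g+\int_0^zS(z-z')\Pi K_1^*S_2(z')g\dd z'$. It yields
\begin{equation}\label{fact}
\|S(r\zeta)g\|_k\le C\|g\|_k\Big(e^{-\omega r}+I_\delta\int_0^re^{-\lambda(r-s)\Rea\zeta}e^{-\omega s}\dd s\Big).
\end{equation}
With $\delta$ small and fixed, this shows exponential decay on all rays, uniformly in $\zeta$. Integrating the inequality $\frac{\rm d}{{\rm d}r}\|Sg\|_k\le-\frac\eta2\|\nu Sg\|_k+C\|Sg\|_0$ then gives \eqref{S2}.

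Now take $\zeta=1$. If $\lambda<\nu_0$, fix $\delta$ so that $\omega>\lambda$; then \eqref{fact} gives \eqref{S1}.

If $\lambda=\nu_0$, take $\delta=(2+t)^{-1/2}$. By Proposition \ref{spec}(ii), $\ep_\delta t\le C$. Hence $\|S(t)g\|_k\le C(1+t)I_\delta e^{-\lambda t}\|g\|_k$. The same proposition gives
\[
I_\delta\le C\sum_{1\le2^j\le2/\delta}2^{j(N/2-2)} .
\]
This is bounded if $N\le3$, and it is $O(\delta^{2-2p})$ if $N\ge4$ and $p>N/4$. If $b$ is bounded and $N\ge3$, then $I_\delta\le I_0<\infty$. So \eqref{S1} holds in all cases.
\end{proof}

\begin{lemma}\label{short}
Every solution satisfies $\|h_t\|_2\le e^{Ct}\|h_0\|_2$, and $\|h_1\|_k\le C_k\|h_0\|_2$ for every $k$.
\end{lemma}

\begin{proof}
The first bound is obtained as in \cite{LM1,LM2}. Let $n=(M-F)^+$. Then $n\le M$ and $\|h\|_2=2\|n\|_2$. Since $F\ge M-n\ge0$, we have $Q^+(M,M)-Q^+(F,F)\le2Q^+(n,M)$. Hence, on the set where $M>F$,
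\[
\partial_t(M-F)\le2Q^+(n,M)-\nu n+|\nu_h|M .
\]
Conservation of energy gives $\|2Q^+(n,M)\|_2\le\|\nu n\|_2+C\|n\|_\gm$. So $\frac{\rm d}{{\rm d}t}\|n\|_2\le C\|h\|_2$, and the first bound follows.

For the second bound we may take $k$ large. By Theorem \ref{known}(a) we may also assume that $d=\sup_{t\le1}\|h_t\|_2\le C\|h_0\|_2$ is small and positive. Then \eqref{dh} and \eqref{Qk} give $\frac{\rm d}{{\rm d}t}\|h\|_k\le-c\|h\|_{k+\gm}+Cd$ on $(0,1]$. By H\"older's inequality, $y=\|h\|_k/d$ satisfies $y'\le-cy^{1+\gm/k}+C$. This implies $y(1)\le C$.
\end{proof}

\begin{lemma}\label{local}
Let $k$ be large and suppose that $\sup_{t\ge T}\|h_t\|_{k+2\gm}\le Z$. There are $\ep_0>0$ and $C$, depending on $k$ and $Z$, such that $\|h_T\|_k\le\ep_0$ implies
\[
\|h_{T+t}\|_k\le C\vartheta(t)\|h_T\|_k,\qquad\|h_{T+t}-S(t)h_T\|_k\le C\vartheta(t)\|h_T\|_k^{3/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{Qk} and interpolation, $\|Q(h,h)\|_k\le C\|h\|_k^{3/2}$. Also $\int_0^t\vartheta(t-s)\vartheta(s)^{3/2}\dd s\le C\vartheta(t)$. Put $y(t)=\sup_{s\le t}\|h_{T+s}\|_k/\vartheta(s)$. Duhamel's formula and \eqref{S1} give
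\[
\|h_{T+t}-S(t)h_T\|_k\le C\vartheta(t)y(t)^{3/2},\qquad y\le C\|h_T\|_k+Cy^{3/2}.
\]
Since $y$ is continuous, $y\le2C\|h_T\|_k$ when $\ep_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Fix a large $k$. On $[0,1]$ use Lemma \ref{short}. If $\|h_1\|_k\le\ep_0$, apply Lemma \ref{local} with $T=1$, and then Lemma \ref{short}. Otherwise $\|h_0\|_2\ge\ep_0/C_k$. In that case apply Lemma \ref{local} at a time $T$ given by Proposition \ref{attract}, which does not depend on $F_0$, and use the moment bounds on $[1,T]$. This proves the upper bounds.

We turn to optimality. If $\lambda=\nu_0$, take $F_0$ with an atom at $0$. Then
\[
\|h_t\|_0\ge F_t(\{0\})\ge F_0(\{0\})\exp\Big(-\int_0^t\nu_{F_s}(0)\dd s\Big).
\]
This is at least $ce^{-\nu_0t}$, because $|\nu_{F_s}(0)-\nu_0|\le\|h_s\|_2$ is integrable.

If $\lambda<\nu_0$, choose a bounded real $\psi$ which is orthogonal to the invariants but not to the eigenspace of $\lambda$. Then $e^{\lambda t}S(t)(M\psi)$ has a nonzero limit in $\cH$. Take $F_0=M(1+\ep\psi)$ with $\ep$ small. The conclusion follows from Theorem \ref{known}(d) and the second estimate of Lemma \ref{local} with $T=0$.
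\end{proof}

\section{Lower bound of the convergence rate}\label{s5}

In this section the solution is fixed, and constants may depend on it. We put $q=1+\gm/4$ and $R_t=t^{q/2}$.

\subsection{Analyticity and tails}

\begin{lemma}\label{holo}
For every $\phi<\pi/2$ there is $T$ such that $t\mapsto h_{T+t}$ extends to a bounded holomorphic map $\Sigma_\phi\to\cB_0$.
\end{lemma}

\begin{proof}
Take $k$ as in Lemma \ref{semi}. For $g:\Sigma_\phi\to\cB_{k+\gm}$ put
\begin{gather*}
[\![g]\!]=\sup_{\zeta\in\Sigma_\phi,\,|\zeta|=1}\Big(\sup_r\|g(r\zeta)\|_k+\int_0^\infty\|g(r\zeta)\|_{k+\gm}\dd r\Big),\\
\mathcal N(f,g)(z)=z\int_0^1S((1-s)z)\,Q(f(sz),g(sz))\dd s .
\end{gather*}
By \eqref{S2}, \eqref{Qk} and Fubini's theorem, $[\![\mathcal N(f,g)]\!]\le C[\![f]\!][\![g]\!]$. Also $[\![S(\cdot)h_T]\!]\le C\|h_T\|_k$, which is small for large $T$. So the iteration $g^0=0$, $g^{j+1}=S(\cdot)h_T+\mathcal N(g^j,g^j)$ converges in this norm.

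Since $h_T$ has all moments, each iterate is holomorphic with values in every $\cB_{k'}$. Hence the limit is holomorphic and bounded in $\cB_k$. On the positive axis, $h_{T+t}$ solves the same equation, and its norm along this ray is small by Theorem \ref{upper}. By the contraction estimate, it coincides there with the limit.
\end{proof}

\begin{lemma}\label{tails}
There is $c>0$ such that, for all large $t$,
\[
\int\la v\ra^2\exp\big(\tfrac13\min\{|v|,R_t+1\}^2\big)\dd|h_t|\le Ce^{-ct}.
\]
\end{lemma}

\begin{proof}
Fix a large $k$. For $t\ge T$ let $r(t)^2=(\ep(t-T))^{1+\gm/2}$ and $w_t=w_{k,r(t)}$. Then $(r^2)'\le2\ep\la r\ra^\gm$. So for small $\ep$,
\[
\partial_tw_t=\tfrac13(r^2)'\one_{|v|>r}w_t\le\tfrac14\nu w_t .
\]
By \eqref{dh} and Lemma \ref{weights}(i), $y(t)=\|h_t\|_{[w_t]}$ satisfies
\[
y'\le-(\tfrac12-Cy)\|h_t\|_{[\nu w_t]}+C\|h_t\|_0 .
\]
For large $T$, both $y(T)=\|h_T\|_k$ and $\int_T^\infty\|h_t\|_0\dd t$ are small. Hence $Cy\le\frac14$ for all $t\ge T$, and $y'\le-\frac14\nu_0y+Ce^{-\lambda t/2}$. Thus $y$ decays exponentially. Finally $r(t)\ge R_t+1$ for large $t$.
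\end{proof}

\subsection{A Hilbert space containing measures}
Let $m=\lfloor N/2\rfloor+1$. For $\tau\ge1$, let $H_\tau$ be the real space $H^m(\R^N)$ with squared norm $\sum_{|\alpha|\le m}\tau^{-2|\alpha|}\|\partial^\alpha\varphi\|_{L^2}^2$. Let $|\cdot|_\tau$ be the norm of the dual Hilbert space $H_\tau'$. Since $m>N/2$,
\begin{equation}\label{norms}
|g|_1\le|g|_\tau\le\tau^m|g|_1,\qquad|g|_1\le C\|g\|_0 .
\end{equation}

Let $\mu=M^{1/2}$. For $R\ge2$ let $\chi=\chi_R=\chi_0(|v|-R)$. Here $\chi_0$ is smooth, takes values in $[0,1]$, equals $1$ on $(-\infty,0]$ and vanishes on $[1,\infty)$. Define
\[
A\varphi=-\chi\mu\,\cL(\chi\varphi/\mu),\qquad A^*g=-\chi\mu^{-1}L(\chi\mu g),\qquad\Gamma(g)=\chi\mu^{-1}Q(\chi\mu g,\chi\mu g).
\]
Then $\la A^*g,\varphi\ra=\la g,A\varphi\ra$. Since $\mu\mu_*=\mu'\mu_*'$, we have
\[
\Theta\varphi:=\mu\mu_*\bar\Delta(\varphi/\mu)=\varphi'\mu_*'+\varphi_*'\mu'-\varphi\mu_*-\varphi_*\mu .
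\]

\begin{lemma}\label{sym}
There is a bounded, nonnegative, self-adjoint operator $A_\tau$ on $H'_\tau$ such that $|A^*g-A_\tau g|_\tau\le CR^2\tau^{-1}|g|_\tau$.
\end{lemma}

\begin{proof}
We have
\[
(A\varphi,\tilde\varphi)_{L^2}=\frac14\iiint B\,\Theta(\chi\varphi)\,\Theta(\chi\tilde\varphi)\dd\sigma\dd v_*\dd v .
\]
So $A$ is symmetric and nonnegative on $L^2({\rm d}v)$. By Cauchy--Schwarz and the collisional symmetries, its norm is at most $CR^\gm$.

Conjugating $A$ by a translation only translates $\chi$ and $\mu$ in this formula. Hence every iterated commutator of $A$ with partial derivatives is a finite sum of such forms, with $\chi$ and $\mu$ replaced by derivatives. These commutators also have norm at most $CR^\gm$. By Leibniz' rule,
\[
(A\varphi,\tilde\varphi)_{H_\tau}=\sum_{|\alpha|\le m}\tau^{-2|\alpha|}(A\partial^\alpha\varphi,\partial^\alpha\tilde\varphi)_{L^2}+O\big(R^2\tau^{-1}\|\varphi\|_{H_\tau}\|\tilde\varphi\|_{H_\tau}\big).
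\]
The sum defines a bounded, nonnegative, self-adjoint operator on $H_\tau$. Let $A_\tau$ be its transpose.
\end{proof}

\begin{lemma}\label{bilin}
For every real measure $g\in\cB_0$, $\ |\Gamma(g)|_1\le CR^C\|g\|_0|g|_1$.
\end{lemma}

\begin{proof}
We have $\la\Gamma(g),\varphi\ra=\frac12\iiint\chi\chi_*B\,\Theta(\chi\varphi)\dd\sigma\dd g(v)\dd g(v_*)$. It suffices to bound the $H^m$ norm in $v$ of $\chi|u|^\gm\Av\Theta\varphi$ by $CR^C\|\varphi\|_{H^m}$, uniformly in $\theta$ and $|v_*|\le R+1$, for $\varphi\in C_c^\infty$.

Translate $v_*$ to the origin. This replaces $\mu$ by a translate, still written $\mu$, whose derivatives are uniformly bounded. Let
\[
\mathcal T(\varphi,\mu)(v)=\Av\big[\varphi(v')\mu(v_*')\big],\qquad G(v)=|v|^\gm\big(\mathcal T(\varphi,\mu)(v)-\varphi(0)\mu(0)\big).
\]
Then $|v|^\gm\Av\Theta\varphi$ is a signed sum of four functions $G$, with angles $\theta$, $\pi-\theta$, $0$ and $\pi$. So it is enough to bound $G$ in $H^m(\mathbb B)$, where $\mathbb B=\{|v|<2R+2\}$.

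The operator $\mathcal T$ commutes with dilations and rotations. Thus each vector field $X\in\{v\cdot\nabla,\ v_i\partial_j-v_j\partial_i\}$ satisfies
\[
X\mathcal T(\varphi,\mu)=\mathcal T(X\varphi,\mu)+\mathcal T(\varphi,X\mu).
\]
Moreover $|v|^2\partial_j=v_j(v\cdot\nabla)+\sum_iv_i(v_i\partial_j-v_j\partial_i)$. So $|\nabla^jG|$ is at most $C|v|^{\gm-j}$ times the sum of the moduli of at most $j$ fields applied to $\mathcal T(\varphi,\mu)-\varphi(0)\mu(0)$. Put $\gm'=\min\{\gm,\frac14\}$ and
\[
W(x)=|\varphi(x)-\varphi(0)|+\sum_{l=1}^m|x|^l|\nabla^l\varphi(x)| .
\]
Since $|v'|,|v_*'|\le|v|$, we obtain on $\mathbb B\setminus\{0\}$, for $0\le j\le m$,
\begin{equation}\label{Gj}
|\nabla^jG(v)|\le CR^C|v|^{\gm'-m}\big(|v|\,\|\varphi\|_{L^\infty}+\Av W(v')\big).
\end{equation}

The first term is square integrable on $\mathbb B$, because $m-1\le N/2$. For the second, Jensen's inequality and \eqref{cv} give
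\[
\int_{\mathbb B}|v|^{2\gm'-2m}(\Av W(v'))^2\dd v\le\cos^{2m-2\gm'-N}\tfrac\theta2\int_{\mathbb B}|x|^{2\gm'-2m}W(x)^2\dd x .
\]
The exponent of the cosine is positive. Recall Hardy's inequality $\||x|^{-s}f\|_{L^2}\le C\|f\|_{H^s}$ for $0\le s<N/2$. With $s=m-l-\gm'$, it bounds the terms $1\le l<m$ of $W$ by $C\|\varphi\|_{H^m}$. The term $l=m$ is bounded by $CR\|\varphi\|_{H^m}$.

For the remaining term write $\varphi(x)-\varphi(0)=\int_0^1x\cdot\nabla\varphi(sx)\dd s$. By Minkowski's inequality, its weighted norm is at most that of the term $l=1$ times $\int_0^1s^{m-\gm'-1-N/2}\dd s$, which is finite.

So the right side of \eqref{Gj} has $L^2(\mathbb B)$ norm at most $CR^C\|\varphi\|_{H^m}$. As $N\ge2$, a point is removable for $H^m$, and the proof is complete.
\end{proof}

\subsection{Approximate logarithmic convexity}
For large $t$ define
\[
n(t)=|\chi_{R_t}h_t/\mu|_1,\qquad V(t)=-\log n(t).
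\]
By Lemma \ref{tails}, $V(t)\in[0,\infty]$ for large $t$.

\begin{lemma}\label{convex}
If $T$ is large enough and $V(2T)\le T^q/100$, then $V$ is finite on $[T,4T]$ and
\[
V(t)\le V(2T)+(t-2T)\frac{V(2T)-V(T)}T+C\log T\qquad(2T\le t\le4T).
\]
\end{lemma}

\begin{proof}
Let $R=R_T$, $\chi=\chi_R$, $\tau=T^3$, and $g_t=\chi h_t/\mu$ for $t\in[T,4T]$. Lemma \ref{tails} gives
\begin{equation}\label{three}
\|g_t\|_0\le Ce^{-cT},\qquad\|(1-\chi^2)h_t\|_2\le Ce^{-R^2/3},\qquad\big|n(t)-|g_t|_1\big|\le Ce^{-R^2/12}.
\end{equation}
Since $\chi\mu g=\chi^2h$, we have $\partial_tg=-A^*g+\Gamma(g)+e$, where
\[
e=\chi\mu^{-1}\big[L((1-\chi^2)h)+Q(h,h)-Q(\chi^2h,\chi^2h)\big].
\]
By \eqref{Qk} and \eqref{three}, $\|e\|_0\le Ce^{(R+1)^2/4-R^2/3}\le Ce^{-R^2/13}$.

Let $U(t)=-\log|g_t|_\tau$. By \eqref{norms} and \eqref{three}, $U\ge0$ and $U(2T)\le R^2/100+1$. Let $I\subset[T,4T]$ be the largest interval containing $2T$ on which $U\le R^2/14$. Recall that $R^2=T^q\le T^{3/2}$. On $I$, Lemmas \ref{sym} and \ref{bilin} show that $\partial_tg=-A_\tau g+f$ with
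\[
|f|_\tau\le C\big(T^{-3/2}+T^Ce^{-cT}+T^Ce^{R^2/14-R^2/13}\big)|g|_\tau\le T^{-1}|g|_\tau .
\]
Consider the Dirichlet quotient $\Lambda=(A_\tau g,g)_\tau/|g|_\tau^2\ge0$, and put $z=A_\tau g-\Lambda g$. On $I$,
\[
|U'-\Lambda|\le\frac1T,\qquad\Lambda'=\frac{-2|z|_\tau^2+2(z,f)_\tau}{|g|_\tau^2}\le\frac1{2T^2}.
\]
In particular $U'\ge-1/T$. So $U\le U(2T)+1$ to the left of $2T$, and $I\supset[T,2T]$.

For $s\in[T,2T]$ and $t\in I$ with $t\ge2T$, the two inequalities give $U'(t)\le U'(s)+4/T$. Average in $s$ and integrate in $t$:
\begin{equation}\label{U}
U(t)\le U(2T)+(t-2T)\frac{U(2T)-U(T)}T+8 .
\end{equation}
The right side is at most $3U(2T)+8<R^2/14$. Therefore $I=[T,4T]$.

On this interval $|g_t|_1\ge\tau^{-m}e^{-R^2/14}$. So \eqref{norms} and \eqref{three} give $|U-V|\le C\log T$, and the lemma follows from \eqref{U}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
We claim that $V(2T)\le T^q/400$ for some arbitrarily large values of $T$. If not, then $n(t)\le\exp(-ct^q)$ for all large $t$. Hence $|\la h_t,\psi\ra|\le C_\psi\exp(-ct^q)$ for every $\psi\in C_c^\infty$.

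Choose $1<\rho<q$ and apply Lemma \ref{holo} with $\phi=\pi/(2\rho)$. The function $z\mapsto\la h_{T+z^{1/\rho}},\psi\ra$ is bounded and holomorphic in the right half-plane. On the positive axis it decays faster than any exponential. By the Phragm\'en--Lindel\"of principle it vanishes identically. So $h_t=0$ for large $t$, contrary to Theorem \ref{known}(c). This proves the claim.

Fix a large such $T$. Put $T_j=2^jT$, $\sigma_j=(V(T_{j+1})-V(T_j))/T_j$ and $\bar\sigma=T^{q-1}/200$. Then $V(T_1)\le\bar\sigma T_1$ and $\sigma_0\le\bar\sigma/2$. Suppose that $\sigma_0,\dots,\sigma_j\le\bar\sigma$. Then
\[
V(T_{j+1})\le\bar\sigma T_{j+1}\le T_j^q/100 .
\]
So Lemma \ref{convex} applies at $T_j$, and gives $\sigma_{j+1}\le\sigma_j+CT_j^{-1}\log T_j$. For large $T$, the sum of all these increments is less than $\bar\sigma/2$. By induction, $\sigma_j\le\bar\sigma$ for every $j$. Lemma \ref{convex} now gives $V(t)\le Ct$ for all $t\ge2T$.

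Finally, by H\"older's inequality and Lemma \ref{tails},
\[
e^{-Ct}\le n(t)\le C\int_{|v|\le R_t+1}e^{|v|^2/4}\dd|h_t|\le C\|h_t\|_0^{1/4}\qquad(t\ge2T).
\]
On $[0,2T]$ the function $\|h_t\|_0$ is continuous, and it is positive by Theorem \ref{known}(c).
\end{proof}

\section{An eigenvalue at the threshold}\label{s6}

In this section $\gm=2$. Thus $\nu=N+|v|^2$ and $\nu_0=N$.

\subsection{Reduction to Jacobi matrices}
Let $Y$ be a real homogeneous harmonic polynomial of degree $l$, normalized in $L^2(M)$. In terms of Laguerre polynomials, put
\[
\psi_n=L_n^{(l+N/2-1)}(|v|^2/2)\,Y,\qquad m_n=\|\psi_n\|^2_{L^2(M)}=\binom{n+l+N/2-1}n .
\]
Call $n$ \emph{admissible} if $\psi_n$ is not a collision invariant. This means $n\ge2$ for $l=0$, $n\ge1$ for $l=1$, and $n\ge0$ for $l\ge2$. Define
\[
\kappa_n=\kappa_{n,l}=2\int b\,\cos^{2n+l}\tfrac\theta2\;P_l(\cos\tfrac\theta2)\dd\sigma,\qquad\mu_n=1-\kappa_n,\qquad\rho_n=2l(\kappa_{n,l-1}-\kappa_{n,l}),
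\]
with $\rho_n=0$ if $l=0$. Note that $\kappa_{1,0}=\kappa_{0,1}=1$. So $n\mu_{n-1}=0$ at the lowest admissible index.

\begin{lemma}\label{jacobi}
For finite sums over admissible $n$, $\ -(\cL+N)\sum a_n\psi_n=\sum(\cJ a)_n\psi_n$, where
\begin{align*}
(\cJ a)_n&=(2n+2l+N)\mu_n(a_n-a_{n+1})-2n\mu_{n-1}(a_{n-1}-a_n)+V_na_n,\\
V_n&=2n\kappa_{n-1}-(2n+N)\kappa_n+\rho_n .
\end{align*}
\end{lemma}

\begin{proof}
The Fourier transform of $g=M\psi_n$ is $(-i)^l\hat Mp_n$, where $p_n(\xi)=Y(\xi)(|\xi|^2/2)^n/n!$. Put $\xi^\pm=(\xi\pm|\xi|\sigma)/2$. Bobylev's identity \cite{Bo} gives
\[
\widehat{Lg}(\xi)=\int b\Big(\frac\xi{|\xi|}\cdot\sigma\Big)\big[2W(\xi^+,\xi^-)-W(\xi,0)-W(0,\xi)\big]\dd\sigma,
\]
where $W(\eta,\eta')=-(\nabla_\eta-\nabla_{\eta'})^2\,\hat g(\eta)\hat M(\eta')$. If $\eta\perp\eta'$ and $\eta+\eta'=\xi$, then
\[
W(\eta,\eta')=(-i)^l\hat M(\xi)\big[-\Delta p_n+2(\eta-\eta')\cdot\nabla p_n+(2N-|\xi|^2)p_n\big](\eta).
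\]
In particular $W(0,\xi)=0$ for admissible $n$. We have
\[
\Delta p_n=(2n+2l+N-2)p_{n-1},\qquad\eta\cdot\nabla p_n=(2n+l)p_n,\qquad|\xi|^2p_n=2(n+1)p_{n+1},
\]
with $p_{-1}=0$. The Funk--Hecke formula gives $2\int b\,p_n(\xi^+)\dd\sigma=\kappa_np_n(\xi)$.

Since $\xi^-\perp\xi^+$, the derivative $\xi^-\cdot\nabla p_n(\xi^+)$ falls only on $Y$, and $\xi^-\cdot\nabla Y(\xi^+)=\xi\cdot\nabla Y(\xi^+)-lY(\xi^+)$. The components of $\nabla Y$ are harmonic of degree $l-1$. So Funk--Hecke also gives $4\int b\,\xi^-\cdot\nabla p_n(\xi^+)\dd\sigma=\rho_np_n(\xi)$. Altogether,
\begin{multline*}
-\cL\psi_n=-(2n+2l+N-2)\mu_{n-1}\psi_{n-1}\\+\big[(4n+2l+2N)\mu_n+\rho_n\big]\psi_n-2(n+1)\mu_n\psi_{n+1},
\end{multline*}
with $\psi_{-1}=0$. This is the stated formula.
\end{proof}

The matrix $\cJ$ is symmetric in $\ell^2(m_n)$, and its entries are $O(n)$. By Carleman's criterion \cite{Te} it is essentially self-adjoint. Hence polynomials form a core for $\cL$, and every $\ell^2(m_n)$ solution of $\cJ a=0$ gives an eigenfunction of $\cL$.

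Put $c_n=m_n(2n+2l+N)\mu_n$. For a positive sequence $y$ and a finitely supported $a$, summation by parts gives
\begin{equation}\label{gs}
\sum m_na_n(\cJ a)_n=\sum c_ny_ny_{n+1}\Big(\frac{a_{n+1}}{y_{n+1}}-\frac{a_n}{y_n}\Big)^2+\sum m_n\frac{(\cJ y)_n}{y_n}a_n^2 .
\end{equation}
So $\cJ\ge0$ as soon as $\cJ y\ge0$ for one positive sequence $y$.

From now on $N=5$ and $b=b_s=|\mathbb S^4|^{-1}(1-sP_2(\cos\theta))$, with $0\le s\le1$.

\subsection{The non-radial sectors}
\begin{lemma}\label{nonrad}
If $l\ge1$, then $\cJ\ge0$ for all $s\in[0,1]$.
\end{lemma}

\begin{proof}
Let $\Psi=\psi(v)+\psi(v_*)$, and let $T_b$ be spherical convolution with $b$ in the variable $u/|u|$. Then $\cE(\psi)=\frac12\iint|u|^2\,\Psi\,(1-T_b)\Psi\,MM_*$. Convolution with $P_2$ is positive semidefinite, so $\cE$ is nondecreasing in $s$. It is therefore enough to treat $s=0$.

For $s=0$ the variable $x=\cos\frac\theta2$ has density $12x^3(1-x^2)$ on $[0,1]$. Rodrigues' formula reads
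\[
(1-x^2)P_l(x)=\frac{(-1)^l}{2^l(l+1)!}\frac{{\rm d}^l}{{\rm d}x^l}(1-x^2)^{l+1} .
\]
After $l$ integrations by parts we find
\[
\kappa_{n,l}=\frac{12\,(2n+l+3)!\,(n+1)!}{2^l\,(2n+3)!\,(n+l+3)!}.
\]
This decreases with $l$. So $\rho_n\ge0$ and $0<\kappa_n\le\kappa_{n,1}=12/((n+3)(n+4))$. With $j=2n+3$, the formula also gives
\[
\frac{\kappa_{n-1}}{\kappa_n}=1+\frac{4j-l^2+l}{(j+l)(j+l-1)},\qquad\frac{\rho_n}{\kappa_n}=\frac{2l(l+3)}{j+l}.
\]
Take $y_n=1/((n+1)(n+2))$. For $n\ge1$,
\begin{align*}
\frac{(\cJ y)_n}{y_n}&=\frac{4l-2}{n+3}\mu_n+(2n+4)(\kappa_{n-1}-\kappa_n)-5\kappa_n+\rho_n\\
&=\frac{4l-2}{n+3}\mu_n+\kappa_n\frac{-j^2+(l^2-3l+9)j+2l^2(l-1)}{(j+l)(j+l-1)}\\
&\ge\frac{2\mu_n}{n+3}-\kappa_n\frac{(n-2)^+}{n+2}
\ \ge\ \frac1{(n+3)(n+4)}\Big(2n-\frac{12(n-2)^+}{n+2}\Big)\ \ge\ 0 .
\end{align*}
Here we used $l^2-3l+9\ge7$ and $\mu_n\ge n/(n+4)$.

For $n=0$ we have $l\ge2$ and $\kappa_0=2^{1-l}\le\frac12$. So $(\cJ y)_0/y_0=\frac23(2l+5)\mu_0-5\kappa_0+\rho_0\ge3-\frac52>0$. Now apply \eqref{gs}.
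\end{proof}

\subsection{The radial sector}
\begin{lemma}\label{rad}
Let $l=0$. For some $s\in(0,1)$ there is a positive sequence $(a_n)_{n\ge2}\in\ell^2(m_n)$ with $\cJ a=0$ and $\sum m_nV_na_n\ne0$.
\end{lemma}

\begin{proof}
The variable $\cos^2\frac\theta2$ has the law Beta$(2,2)$ for $s=0$ and Beta$(3,3)$ for $s=1$. Hence
\[
\kappa_n=\frac{12(1-s)}{(n+2)(n+3)}+\frac{120s}{(n+3)(n+4)(n+5)} .
\]
Uniformly in $s$, we have $V_n=O(n^{-2})$, $m_n\asymp n^{3/2}$ and $c_n\asymp n^{5/2}$. Let $a=a^s$ solve $\cJ a=0$ with $a_2=1$. The equation is equivalent to
\begin{equation}\label{flux}
J_n:=c_n(a_n-a_{n+1})=-\sum_{j=2}^nm_jV_ja_j .
\end{equation}
Since $m_j\sum_{i\ge j}c_i^{-1}\le C$, this gives $|a_n|\le1+C\sum_{j<n}j^{-2}|a_j|$. So $a$ is bounded, and then $J_n=O(n^{1/2})$. Consequently $a_n=a_\infty+O(1/n)$, uniformly in $s$. It follows that $s\mapsto a^s$ is continuous in $\ell^\infty$.

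We compare $a$ with $y_n=1/m_n$. One computes $\cJ y=Uy$, where
\[
U_n=(2n+3)\kappa_{n-1}-(2n+8)\kappa_n=
\begin{cases}-\frac{n-1}{n+1}\kappa_n<0&\text{if }s=0,\\[1mm] \ \ \frac{n-1}{n+2}\kappa_n>0&\text{if }s=1.\end{cases}
\]
Green's formula gives
\[
\sum_{j=2}^nU_ja_j=c_n(y_na_{n+1}-y_{n+1}a_n)=3\mu_na_n-\frac{J_n}{m_n}\longrightarrow3a_\infty .
\]
For $s=1$, induction shows that every $a_n$ is positive, and then $a_\infty>0$. For $s=0$ some $a_n$ is negative, since otherwise we would get $a_\infty<0$.

The set $\{s:\inf_na_n^s>0\}$ is open in $[0,1]$, contains $1$, and avoids a neighbourhood of $0$. Let $s\in(0,1)$ be its infimum. For this $s$ we have $a\ge0$ and $\inf a_n=0$. If some $a_n$ vanished, the equation would force its neighbours, and then all terms, to vanish. So $a>0$ and $a_\infty=0$.

Now $a_n=O(1/n)$, so the series in \eqref{flux} converges absolutely and $J_n$ has a limit $J_\infty$. Then $a_n=\sum_{i\ge n}J_i/c_i=O(n^{-3/2})$, and $a\in\ell^2(m_n)$.

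Suppose that $J_\infty=0$, and put $Z_n=\sup_{j\ge n}m_ja_j<\infty$. Then $|J_i|\le\sum_{j>i}m_j|V_j|a_j\le CZ_n/n$ for $i\ge n$. This gives $Z_n\le CZ_n/n$, so $a_n=0$ for large $n$, which is false. Hence $\sum m_nV_na_n=-J_\infty\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Take $s$ and $a$ from Lemma \ref{rad}. By \eqref{gs} with $y=a$, and by Lemma \ref{nonrad}, $\cJ\ge0$ in every sector. So $\lambda=\nu_0=5$. The function $\psi=\sum a_n\psi_n\in L^2(M)$ satisfies $\cL\psi=-5\psi$. Since $b$ is bounded, the upper bound follows from Theorem \ref{upper} with $p=1$.

By Lemma \ref{basic}(ii) with $\delta=0$, we have $K^*\delta_0=M\varphi$ for some $\varphi\in L^2(M)$. Thus $(L+5)\delta_0=M\varphi$. In the radial sector $\psi_n(0)=m_n$. So Lemma \ref{jacobi} gives $(\varphi,\psi_n)_{L^2(M)}=((\cL+5)\psi_n)(0)=-m_nV_n$. By Lemma \ref{rad}, $(\varphi,\psi)_{L^2(M)}\neq0$. Therefore the orthogonal projection $\varphi_0$ of $\varphi$ on $\ker(\cL+5)$ is not zero.

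We have
\[
e^{5t}S(t)\Pi\delta_0=\Pi\delta_0+\int_0^te^{5r}S(r)\Pi(M\varphi)\dd r .
\]
By the spectral theorem, the integrand tends to $M\varphi_0$ in $\cH$. So $\|S(t)\Pi\delta_0\|_0\ge c_0te^{-5t}$ for large $t$, with $c_0>0$.

The datum in the theorem is $F_0=M+\ep\Pi\delta_0$, and it is nonnegative for $\ep\le2/7$. By Theorem \ref{known}(d) and Lemma \ref{local} with $T=0$,
\[
\|h_t-\ep S(t)\Pi\delta_0\|_0\le C\ep^{3/2}(1+t)e^{-5t}.
\]
For small $\ep$ this gives the lower bound.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ab} F. Abrahamsson, Strong $L^1$ convergence to equilibrium without entropy conditions for the Boltzmann equation, \emph{Comm. Partial Differential Equations} 24 (1999), 1501--1535.
\bibitem{AN} S. Agmon and L. Nirenberg, Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space, \emph{Comm. Pure Appl. Math.} 20 (1967), 207--229.
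\bibitem{ACGM} R. Alonso, J. A. Ca\~nizo, I. M. Gamba and C. Mouhot, A new approach to the creation and propagation of exponential moments in the Boltzmann equation, \emph{Comm. Partial Differential Equations} 38 (2013), 155--169.
\bibitem{AGT} R. Alonso, I. M. Gamba and M. Taskovi\'c, Exponentially-tailed regularity and decay rate to equilibrium for the Boltzmann equation, arXiv:1711.06596.
\bibitem{Ar} L. Arkeryd, Stability in $L^1$ for the spatially homogeneous Boltzmann equation, \emph{Arch. Rational Mech. Anal.} 103 (1988), 151--167.
\bibitem{BT} C. Bardos and L. Tartar, Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines, \emph{Arch. Rational Mech. Anal.} 50 (1973), 10--25.
\bibitem{Bo} A. V. Bobylev, The theory of the nonlinear spatially uniform Boltzmann equation for Maxwell molecules, \emph{Soviet Sci. Rev. Sect. C Math. Phys. Rev.} 7 (1988), 111--233.
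\bibitem{BD} F. Bouchut and L. Desvillettes, A proof of the smoothing properties of the positive part of Boltzmann's kernel, \emph{Rev. Mat. Iberoamericana} 14 (1998), 47--61.
\bibitem{CIP} C. Cercignani, R. Illner and M. Pulvirenti, \emph{The Mathematical Theory of Dilute Gases}, Springer, 1994.
\bibitem{GMM} M. P. Gualdani, S. Mischler and C. Mouhot, Factorization of non-symmetric operators and exponential $H$-theorem, \emph{M\'em. Soc. Math. Fr.} 153 (2017).
\bibitem{KW} I. Ku\v s\v cer and M. M. R. Williams, Relaxation constants of a uniform hard-sphere gas, \emph{Phys. Fluids} 10 (1967), 1922--1927.
\bibitem{LS} C. D. Levermore and W. Sun, Compactness of the gain parts of the linearized Boltzmann operator with weakly cutoff kernels, \emph{Kinet. Relat. Models} 3 (2010), 335--351.
\bibitem{Lu} X. Lu, A direct method for the regularity of the gain term in the Boltzmann equation, \emph{J. Math. Anal. Appl.} 228 (1998), 409--435.
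\bibitem{LM1} X. Lu and C. Mouhot, On measure solutions of the Boltzmann equation, part I: moment production and stability estimates, \emph{J. Differential Equations} 252 (2012), 3305--3363.
\bibitem{LM2} X. Lu and C. Mouhot, On measure solutions of the Boltzmann equation, part II: rate of convergence to equilibrium, arXiv:1306.0764.
\bibitem{Mo} C. Mouhot, Rate of convergence to equilibrium for the spatially homogeneous Boltzmann equation with hard potentials, \emph{Comm. Math. Phys.} 261 (2006), 629--672.
\bibitem{Te} G. Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices}, Amer. Math. Soc., 2000.
\bibitem{Tr} I. Tristani, Exponential convergence to equilibrium for the homogeneous Boltzmann equation for hard potentials without cut-off, arXiv:1403.7619.
\end{thebibliography}

\end{document}
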